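# On flatness over cosemisimple Hopf subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over any field of characteristic 0 we exhibit a cosemisimple Hopf domain $K$ of global dimension 3 and a Hopf algebra $H\supset K$ which is neither left nor right flat over $K$. So the noetherian hypothesis cannot be removed from Skryabin's theorem on flatness over Hopf subalgebras of finite global dimension, and cosemisimplicity in Chirvasitu's theorem cannot be moved from the Hopf algebra to its subalgebra. The algebra $H$ is finitely generated and residually finite-dimensional, and its antipode satisfies $S^4=\mathrm{id}$. Takeuchi's correspondence sends $K$ and $H$ to the same coalgebra.

## Introduction

Takeuchi's correspondence attaches to a Hopf subalgebra $K$ of a Hopf algebra $H$ the factor coalgebra $H/HK^+$, where $K^+$ is the augmentation ideal. When $H$ is faithfully flat over $K$, this coalgebra determines $K$ and describes the relative Hopf modules [25]. The recent review [22] shows how much of the theory rests on flatness. Whether flatness is automatic was asked by Takeuchi [24] and by Montgomery [16, Question 3.5.4].

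Schauenburg [18] found counterexamples in which the subalgebra has a nonbijective antipode. We exclude such subalgebras. For the remaining ones, flatness and faithful flatness are equivalent and do not depend on the side ([15], [23, Lemma 1.2]). Even then the answer is negative: Skryabin [23, Th. 0.1] embedded every finite-dimensional nonsemisimple Hopf algebra in a Hopf algebra which is not flat over it.

The problem is therefore to recognize the subalgebras which never cause a failure. Call $K$ *universally flat* if every Hopf algebra containing $K$ as a Hopf subalgebra is flat over $K$. In characteristic 0, commutative Hopf algebras have this property ([1], [23, Th. 0.3]). For a finite-dimensional $K$ in characteristic 0, Skryabin's result and the Larson–Radford theorem [13] give
$$
K\text{ is universally flat}\iff K\text{ has finite global dimension}\iff K\text{ is cosemisimple}.
$$

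Each of the last two conditions has also been tied to flatness in infinite dimension. By [23, Th. 0.2], a semiprime noetherian Hopf algebra of finite global dimension is universally flat, and it is asked there whether the words "semiprime noetherian" can be omitted. Chirvasitu [8] proved that a cosemisimple Hopf algebra is faithfully flat over all its Hopf subalgebras (see also [5]). We show that the two conditions on $K$ do not suffice, even when imposed together.

**Theorem 5.1.** *Let $\operatorname{char}k=0$. There exist a finitely presented Hopf algebra $K$, which is a cosemisimple domain of global dimension $3$, and a Hopf algebra $H$ containing $K$ as a Hopf subalgebra, such that $H$ is neither left nor right flat over $K$. One can take $H$ finitely generated and residually finite-dimensional, with $S^4=\mathrm{id}$ and $HK^+=H^+$.*

The subalgebra is a familiar one. It is the Dubois-Violette–Launer Hopf algebra [9] of the orthogonal sum of a symmetric form of rank 4 and a skew-symmetric form of rank 2. Its comodules behave like those of a quantized $SL_2$, which gives

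**Corollary 5.2.** *Over $\mathbb C$ there are two cosemisimple Hopf algebras with monoidally equivalent categories of comodules, of which one is universally flat and the other is not.*

The construction works over every field (Theorem 4.4), and in positive characteristic it gives examples with $S^2=\mathrm{id}$. Its mechanism differs from that of [23]. The ambient Hopf algebras there cannot be weakly finite, by [19, Th. 6.1]. Ours are residually finite-dimensional, so they belong to the class for which the positive results of [20] and [21] were obtained under further hypotheses on the subalgebra.

We use a family of $K$-modules depending on a parameter $u$. For almost all $u$ the action extends to a larger Hopf algebra. At $u=0$ the action of $K$ is still defined, but the action of the additional generators degenerates. The resulting module $U$ has no nonzero maps to modules of the larger algebra. On the other hand, the tensor powers of $U$ separate the elements of $K$, and this forces $K$ to embed in the larger algebra.

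The family comes from the rational $R$-matrix of Zamolodchikov and Zamolodchikov [26] in its orthosymplectic version [2], taken at superdimension 2, where the crossing parameter vanishes. Its value at $u=0$ is an involutive Temperley–Lieb operator of the kind studied by Gurevich [11]. The passage from $R$-matrices to Hopf algebras follows [17]. Section 3 adapts an idea known from the quantum inverse scattering problem [12]: at a special value of the parameter, a monodromy matrix acts as a shift. We verify all the identities needed.

The method does not reach noetherian Hopf algebras $H$, nor subalgebras with $S^2=\mathrm{id}$ in characteristic 0. In particular, we leave open the following

**Question.** *Is the Hopf algebra of a nondegenerate symmetric bilinear form of rank at least $3$ over $\mathbb C$ universally flat?*

## 1. A pencil of solutions of the braid equation

The ground field $k$ is arbitrary unless specified. Fix $m\ge2$ and signs $s_1,\dots,s_m\in\{1,-1\}$ such that
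$$
s_1=s_2=1,\qquad 2(s_1+\dots+s_m)=2\ \text{ in }k. \tag{1.1}
$$
The signs $(1,1,-1)$ are admissible over every field. In characteristic $p>0$ one may also take $m=p+1$ and all $s_i=1$.

Let $V$ be a vector space of dimension $n=2m$ with basis $\mathcal B=\{v_1,w_1,\dots,v_m,w_m\}$. Call $v_i,w_i$ even if $s_i=1$ and odd if $s_i=-1$. Let $\tau\in\operatorname{End}(V\otimes V)$ be the graded flip. It sends $x\otimes y$ to $\pm\,y\otimes x$ for $x,y\in\mathcal B$, with the minus sign exactly when both are odd.

Define a bilinear form $\beta:V\otimes V\to k$ by $\beta(v_i,w_i)=1$ and $\beta(w_i,v_i)=s_i$, all other values on the basis being zero. Put
$$
\gamma=\sum_i\,(w_i\otimes v_i+s_i\,v_i\otimes w_i).
$$
Then for all $x\in V$
$$
(\beta\otimes1)(x\otimes\gamma)=x=(1\otimes\beta)(\gamma\otimes x),\qquad
\beta\tau=\beta,\qquad\tau\gamma=\gamma,\qquad\beta(\gamma)=2. \tag{1.2}
$$
Define operators on $V\otimes V$ by
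$$
\theta(z)=\beta(z)\gamma,\qquad\sigma=1-\theta,\qquad R(u)=\sigma+u\tau .
$$
A subscript $i$ will indicate that a map is applied to the $i$th and $(i+1)$st factors of a tensor product.

Since $\beta$ and $\gamma$ are even, (1.2) yields the relations of the Brauer algebra with parameter 2. For $\{i,j\}=\{1,2\}$ they read
$$
\begin{gathered}
\tau_i^2=1,\qquad\tau_i\tau_j\tau_i=\tau_j\tau_i\tau_j,\qquad\theta_i^2=2\theta_i,\qquad\tau_i\theta_i=\theta_i\tau_i=\theta_i,\\
\theta_i\theta_j\theta_i=\theta_i\tau_j\theta_i=\theta_i,\qquad
\tau_i\theta_j\theta_i=\tau_j\theta_i,\qquad
\theta_i\theta_j\tau_i=\theta_i\tau_j,\qquad
\tau_i\tau_j\theta_i=\theta_j\tau_i\tau_j.
\end{gathered}\tag{1.3}
$$
In particular $\sigma^2=1$ and $\sigma\tau=\tau\sigma$.

**Lemma 1.1.** *For scalars $a,b,u$ and $x\in V$ we have*
$$
R_1(a)R_2(a+b)R_1(b)=R_2(b)R_1(a+b)R_2(a), \tag{1.4}
$$
$$
(1\otimes\beta)R_1(u)R_2(u)=(u^2-1)\,\beta\otimes1,\qquad
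R_1(u)R_2(u)(\gamma\otimes x)=(u^2-1)\,x\otimes\gamma. \tag{1.5}
$$

*Proof.* Compare the homogeneous components of (1.4) in $a,b$. In degree 0, both $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ equal $1-\theta_1-\theta_2+\theta_1\theta_2+\theta_2\theta_1$.

In degree 1, the coefficients of $a$ on the two sides are
$$
\tau_1\sigma_2\sigma_1+\sigma_1\tau_2\sigma_1\qquad\text{and}\qquad\sigma_2\tau_1\sigma_2+\sigma_2\sigma_1\tau_2 .
$$
By (1.3) each equals $\tau_1+\tau_2-\tau_1\theta_2-\theta_1\tau_2$. Exchanging the subscripts 1 and 2 in this identity gives the equality of the coefficients of $b$.

In degree 2 we need
$$
\tau_1\tau_2\sigma_1=\sigma_2\tau_1\tau_2,\qquad\tau_1\sigma_2\tau_1=\tau_2\sigma_1\tau_2,\qquad\sigma_1\tau_2\tau_1=\tau_2\tau_1\sigma_2,
$$
which follow from the last relation in (1.3). Degree 3 is the braid relation for $\tau$.

Next, (1.3) gives
$$
\theta_2R_1(u)=\theta_2\theta_1(u\tau_2-\sigma_2),\qquad R_2(u)\theta_1=(u\tau_1-\sigma_1)\theta_2\theta_1 .
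$$
Since $u\tau-\sigma$ commutes with $R(u)$ and their product is $u^2-1$, we get
$$
\theta_2R_1(u)R_2(u)=(u^2-1)\,\theta_2\theta_1=R_1(u)R_2(u)\theta_1 .
$$
By (1.2) the operator $\theta_2\theta_1$ sends $z\otimes x$ to $\beta(z)\,x\otimes\gamma$ for $z\in V\otimes V$. This gives (1.5). $\square$

The larger Hopf algebra will be defined by means of the operator
$$
f=R(1)=1-\theta+\tau .
$$

**Lemma 1.2.** *The operator $f$ has the following properties.*

(i) *If $f(v_1\otimes y)=f(v_2\otimes y)=0$, or if $f(y\otimes v_1)=f(y\otimes v_2)=0$, then $y=0$.*

(ii) *If $g\in\operatorname{End}V$ and $g\otimes1$ maps $\operatorname{Im}f$ into itself, then $g$ is a scalar.*

*Proof.* (i) For $i=1,2$ we have $f(v_i\otimes y)=v_i\otimes y+y\otimes v_i-\beta(v_i,y)\gamma$. The tensor $\gamma$ has rank $n>2$. So the vanishing of this expression implies $\beta(v_i,y)=0$, and then $y\in kv_i$. This cannot hold for both values of $i$ unless $y=0$. The second case reduces to the first since $f\tau=\tau f$.

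(ii) As $(1-\tau)f=0$, the elements of $\operatorname{Im}f$ are fixed by $\tau$. Take distinct $x,y\in\mathcal B$ with $\beta(x,y)=0$. Then $f(x\otimes y)=x\otimes y+\tau(x\otimes y)$. Its image $gx\otimes y\pm gy\otimes x$ under $g\otimes1$ is fixed by $\tau$, and so lies in $(kx+ky)\otimes V$. Hence $gx\in kx+ky$.

For a given $x$ there are $n-2\ge2$ choices of $y$, so $gx=\lambda_xx$ for a scalar $\lambda_x$. The $\tau$-invariance now gives $\lambda_x=\lambda_y$ for every pair as above. Finally, $v_i$ and $w_i$ are both orthogonal to any third basis vector. Thus all $\lambda_x$ are equal. $\square$

## 2. The Hopf algebra of the form

Let $t=(t_{ab})_{a,b\in\mathcal B}$ be a matrix with entries in an algebra. For two such matrices, $t_1t'_2$ denotes the matrix on $V\otimes V$ whose entry in row $a\otimes c$ and column $b\otimes d$ is $t_{ab}t'_{cd}$. Longer products $t_1\cdots t_j$ are understood similarly.

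Denote by $K$ the algebra with generators $t_{ab}$ and relations
$$
\beta\,t_1t_2=\beta,\qquad t_1t_2\,\gamma=\gamma. \tag{2.1}
$$
This is the Hopf algebra of the form $\beta$ introduced in [9]. Its structure maps are
$$
\Delta(t_{ab})=\sum_ct_{ac}\otimes t_{cb},\qquad\varepsilon(t_{ab})=\delta_{ab},\qquad S(t)=t^{-1}=E^{-1}t^{\mathsf T}E,
$$
where $E$ is the matrix of $\beta$. As $E$ is a signed permutation matrix, $S$ permutes the generators up to signs, and $S^2(t_{ab})=\pm t_{ab}$. Thus $S^4=\mathrm{id}$, and $S^2=\mathrm{id}$ if all $s_i=1$.

A family of operators $t_{ab}$ on a vector space $Z$ can be recorded as one *structure map*
$$
\Phi:V\otimes Z\to Z\otimes V,\qquad b\otimes z\mapsto\sum_at_{ab}z\otimes a .
$$
If $\Phi'$ is the structure map of a second family $t'$, then the matrix $t_1t'_2$ is recorded by
$$
\Phi_1\Phi'_2:V\otimes V\otimes Z\to Z\otimes V\otimes V .
$$
So $\Phi$ makes $Z$ a left $K$-module exactly when
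$$
(1\otimes\beta)\Phi_1\Phi_2=\beta\otimes1,\qquad\Phi_1\Phi_2(\gamma\otimes z)=z\otimes\gamma\quad(z\in Z).
$$
In this case the structure map of the module $Z^{\otimes r}$, with its factors listed in reverse order, is $\Phi_r\cdots\Phi_1$. The identities (1.5) now say the following.

**Lemma 2.1.** *Let $k'$ be an extension field of $k$, and let $u,c\in k'$ satisfy $c^2(u^2-1)=1$. Then $V\otimes k'$ is a $K$-module with structure map $cR(u)$.*

We denote this module by $U(u,c)$, and we form its tensor powers over $k'$. Of special interest is
$$
U=U(0,c),\qquad c^2=-1,
$$
whose structure map is $c\sigma$. Explicitly, with $a^*$ denoting the vectors of the dual basis,
$$
t_{ab}\,y=c\bigl(a^*(y)\,b-\beta(b,y)\,(1\otimes a^*)\gamma\bigr),\qquad y\in U. \tag{2.2}
$$

## 3. Separation by tensor powers

We will show that no nonzero element of $K$ annihilates all modules $U^{\otimes r}$. In this section $k$ is algebraically closed.

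For $\xi\in(V^*)^{\otimes j}$ and $x\in V^{\otimes j}$ put
$$
[\xi|x]=\langle\xi,\,t_1\cdots t_j\,x\rangle\in K .
$$
Let $K_d$ be the span of these elements for $j\le d$, and let $K_d=0$ for $d<0$. Denote by $I_d\subset V^{\otimes d}$ the span of the tensors having $\gamma$ in two adjacent places. Define $I'_d\subset(V^*)^{\otimes d}$ in the same way using $\beta$. By (2.1),
$$
[\xi|x]\in K_{d-2}\quad\text{whenever }x\in I_d\text{ or }\xi\in I'_d. \tag{3.1}
$$

A *chain in $V$* is a sequence of nonzero vectors $y_1,\dots,y_d$ with $\beta(y_i,y_{i+1})=0$ for all $i$. A *chain in $V^*$* is a sequence of nonzero covectors $\eta_1,\dots,\eta_d$ with $(\eta_i\otimes\eta_{i+1})(\gamma)=0$ for all $i$. We use the same letter for a chain and for the tensor product of its terms.

**Lemma 3.1.** *An element of $(V^*)^{\otimes d}$ vanishing on all chains of length $d$ in $V$ lies in $I'_d$. An element of $V^{\otimes d}$ annihilated by all chains of length $d$ in $V^*$ lies in $I_d$.*

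*Proof.* Regard $(V^*)^{\otimes d}$ as the space of multilinear polynomials on $V^d$, and write $y_{i,a}$ for the coordinates of the $i$th argument. Let $\mathfrak a$ be the ideal generated by the polynomials $\beta(y_i,y_{i+1})$. Its multilinear component is $I'_d$.

Use a lexicographic order in which the coordinates of $y_i$ are greater than those of $y_{i+1}$, and $y_{i,v_1}$ is the greatest coordinate of $y_i$. The leading monomial of $\beta(y_i,y_{i+1})$ is then $y_{i,v_1}\,y_{i+1,w_1}$. These monomials are pairwise coprime, so the generators form a Gröbner basis [10, Ch. 15]. They are also squarefree, so $\mathfrak a$ is a radical ideal.

A multilinear polynomial vanishing on all chains vanishes on the whole zero set of $\mathfrak a$. By the Nullstellensatz it lies in $\mathfrak a$. The same argument applies to $\gamma$. $\square$

Every $b\in K_d$ has an expression
$$
b=\sum_l\,[\xi_l|x_l]+b',\qquad\xi_l\in(V^*)^{\otimes d},\quad x_l\in V^{\otimes d},\quad b'\in K_{d-1}. \tag{3.2}
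$$
The *symbol* of this expression is the function
$$
(y,\eta)\mapsto\sum_l\xi_l(y)\,\eta(x_l)
$$
on pairs of chains of length $d$, one in $V$ and one in $V^*$. If the symbol is zero, then Lemma 3.1 shows that
$$
\sum_l\xi_l\otimes x_l\in I'_d\otimes V^{\otimes d}+(V^*)^{\otimes d}\otimes I_d,
$$
and so $b\in K_{d-1}$ by (3.1).

**Proposition 3.2.** *If the symbol of (3.2) is nonzero, then $b$ does not annihilate $U^{\otimes r}$, where $r=5d+3$.*

*Proof.* We may assume $d\ge1$. Choose chains $\bar y$ and $\bar\eta$ of length $d$ at which the symbol is nonzero. Extend them to sequences of length $r$:
$$
\begin{aligned}
y&=(z,\ \underbrace{v_1,\dots,v_1}_{2d},\ v_2,\ \underbrace{v_1,\dots,v_1}_{2d},\ z',\ \bar y_1,\dots,\bar y_d),\\
\eta&=(\bar\eta_1,\dots,\bar\eta_d,\ \zeta,\ \underbrace{v_1^*,\dots,v_1^*}_{2d},\ v_2^*,\ \underbrace{v_1^*,\dots,v_1^*}_{2d},\ \zeta').
\end{aligned}
$$
We require $y$ and $\eta$ to be chains. This confines $z$ and $\zeta'$ to hyperplanes, and $\zeta$ and $z'$ to subspaces of codimension at most 2. As $2n-3>n$, the subspaces available for $z$ and $\zeta$ do not annihilate each other, and neither do those for $z'$ and $\zeta'$. So we can arrange that $\zeta(z)=\zeta'(z')=1$.

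Let $x\in V^{\otimes j}$ and $\xi\in(V^*)^{\otimes j}$ be decomposable tensors, with $j\le d$. The description of structure maps in section 2 gives
$$
\langle\eta,\ [\xi|x]\,y\rangle=c^{jr}\,\langle\eta\otimes\xi,\ \Sigma(x\otimes y)\rangle,
$$
where $\Sigma$ is a product of operators $\sigma_i=1-\theta_i$ on $V^{\otimes(j+r)}$.

Recall that a Temperley–Lieb diagram is a planar matching of a row of inputs and a row of outputs. It consists of caps joining two inputs, cups joining two outputs, and through strands. Its operator applies $\beta$ at each cap and inserts $\gamma$ at each cup. On decomposable tensors, a matrix element of this operator is a product with one factor for each cap, cup and through strand. Expanding the product $\Sigma$, we obtain the identity plus a linear combination of diagrams having at least one cap.

Suppose that $D$ is a diagram with $e$ caps and $\langle\eta\otimes\xi,D(x\otimes y)\rangle\ne0$. If a cap had both ends at terms of $y$, then it or a cap nested in it would join two adjacent terms of $y$, and would contribute the factor 0. Hence every cap starts at a factor of $x$, and $e\le j$. All points enclosed by a cap belong to caps, so only the first $j$ terms of $y$ can lie on caps. In the same way, only the last $j$ terms of $\eta$ can lie on cups.

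The displayed term $v_2$ of $y$ has number $2d+2>j$. It therefore lies on a through strand, and all $2e$ ends of caps are to its left. Counted from the left, this is the through strand with number
$$
\nu=j+2d+2-2e,\qquad d+2\le\nu\le3d+2 .
$$
Since $\nu\le r-j$, the strand ends at the $\nu$th term of $\eta$. The terms of $\eta$ with numbers $d+2,\dots,3d+1$ equal $v_1^*$, which vanishes on $v_2$. Thus $\nu=3d+2$. This forces $j=d$ and $e=0$, so $D$ is the identity.

It follows that $\langle\eta,b'y\rangle=0$ for all $b'\in K_{d-1}$. For $j=d$ the identity diagram contributes $\bar\eta(x)\,\xi(\bar y)$. Hence
$$
\langle\eta,\,by\rangle=c^{dr}\sum_l\xi_l(\bar y)\,\bar\eta(x_l)\ne0.\qquad\square
$$

**Corollary 3.3.** *The annihilators in $K$ of the modules $U^{\otimes r}$ have zero intersection. Moreover, $K$ is a domain.*

*Proof.* A nonzero element lies in $K_d\setminus K_{d-1}$ for some $d$, and then each of its expressions (3.2) has a nonzero symbol. Proposition 3.2 gives the first assertion.

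The chains of length $d+1$ form the complement of the zero section in a vector bundle over the variety of chains of length $d$. So all varieties of chains are irreducible. Every chain can be prolonged at either end.

Let $b_1\in K_d\setminus K_{d-1}$ and $b_2\in K_e\setminus K_{e-1}$. Pull back their symbols to the variety of pairs of chains of length $d+e$, using the first $d$ and the last $e$ terms respectively. We obtain two nonzero regular functions on an irreducible variety. Their product is nonzero and is the symbol of an expression for $b_1b_2$. Hence $b_1b_2\ne0$ by Proposition 3.2. $\square$

## 4. The ambient Hopf algebra

Now $k$ is again arbitrary, and $\bar k$ is its algebraic closure. Corollary 3.3 applies to $K\otimes\bar k$, and hence to $K$.

Let $K'$ be a second copy of $K$, with generators $t'_{ab}$. Denote by $P$ the quotient of the free product of $K$ and $K'$ by the relations
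$$
f\,t_1t'_2=t'_1t_2\,f. \tag{4.1}
$$
The free product is a Hopf algebra, and $X=t_1t'_2$ and $Y=t'_1t_2$ are matrices of comodules over it. The entries of $fX-Yf$ therefore span a coideal. The ideal they generate is stable under $S$, because
$$
S(fX-Yf)=fX^{-1}-Y^{-1}f=-Y^{-1}(fX-Yf)X^{-1}.
$$
So $P$ is a Hopf algebra. It satisfies $S^4=\mathrm{id}$, and $S^2=\mathrm{id}$ if all $s_i=1$.

In terms of structure maps, a $P$-module is a space with two $K$-module structures $\Phi,\Phi'$ such that
$$
f_2\,\Phi_1\Phi'_2=\Phi'_1\Phi_2\,f_1. \tag{4.2}
$$

Let $J$ be the intersection of the annihilators of all finite-dimensional $P$-modules. It is the subspace orthogonal to the finite dual $P^\circ$, hence a Hopf ideal. The algebra $P/J$ is residually finite-dimensional.

**Lemma 4.1.** *The canonical map $K\to P/J$ is injective.*

*Proof.* Let $\Gamma\subset\bar k^2$ be the curve $c^2(u^2-1)=1$. Suppose that $(u,c)\in\Gamma$ and $u\ne0,2$. Then there is $c'\in\bar k$ with $c'^2\bigl((u-1)^2-1\bigr)=1$. By Lemma 2.1, the maps
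$$
\Phi=cR(u),\qquad\Phi'=c'R(u-1)
$$
are two $K$-module structures on $V\otimes\bar k$. They satisfy (4.2), by (1.4) with $a=u-1$ and $b=1$. Thus $U(u,c)$ extends to a $P$-module, and so do its tensor powers. These modules are defined over the finite extension $k(u,c,c')$ of $k$, so $J$ annihilates them.

Suppose that $b\in K$ maps into $J$, and fix $r$. The matrix of $b$ on $U(u,c)^{\otimes r}$ depends polynomially on $(u,c)$. It vanishes at all but finitely many points of $\Gamma$. A plane curve has no isolated points, so the matrix vanishes on the whole of $\Gamma$. Taking $u=0$, we see that $b$ annihilates $U^{\otimes r}$. As $r$ is arbitrary, $b=0$ by Corollary 3.3. $\square$

We identify $K$ with its images in $P$ and in $P/J$. From now on $U$ is taken over the field $k'=k(c)$, where $c^2=-1$, so that $\dim_kU\le2n$.

**Lemma 4.2.** *Every $K$-linear map from $U$ to a $P$-module is zero. Consequently $P\otimes_KU=0$.*

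*Proof.* For a $K$-module $Z$ with structure map $\Phi$ put
$$
N(Z)=\{\varphi\in Z\otimes V\mid f_2\Phi_1(v_i\otimes\varphi)=0\ \text{ for }i=1,2\}.
$$
A $K$-linear map $h:Z\to Z'$ gives a map $h\otimes1:N(Z)\to N(Z')$.

Suppose that $Z$ is a $P$-module. Then $\Phi$ and $\Phi'$ are bijective, since the matrices $t$ and $t'$ are invertible over $P$. Write $\varphi\in N(Z)$ as $\Phi'(\psi)$ with $\psi\in V\otimes Z$. By (4.2),
$$
0=f_2\Phi_1\Phi'_2(v_i\otimes\psi)=\Phi'_1\Phi_2\,f_1(v_i\otimes\psi),
$$
so $f_1(v_i\otimes\psi)=0$ for $i=1,2$. Expanding $\psi$ in a basis of $Z$ and applying Lemma 1.2(i), we get $\psi=0$. Hence $N(Z)=0$.

In contrast, for each $\lambda\in k'$ the element
$$
\varphi=\lambda v_1\otimes v_2-\lambda v_2\otimes v_1\in U\otimes V
$$
lies in $N(U)$. Indeed, $\beta$ vanishes on the span of $v_1$ and $v_2$. Therefore $\sigma_1$ fixes $v_i\otimes\varphi$, and $f\varphi=\varphi+\tau\varphi=0$.

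It follows that any $K$-linear map from $U$ to a $P$-module vanishes on $k'v_1+k'v_2$. By (2.2) we have $t_{v_ib}\,v_i=cb$ for every basis vector $b\ne w_i$. So $k'v_1+k'v_2$ generates $U$, and the map is zero. Applying this to the canonical map $U\to P\otimes_KU$ gives the last assertion. $\square$

The defining relations of $P$ are homogeneous for the $\mathbb Z/2$-grading in which the $t_{ab}$ are even and the $t'_{ab}$ are odd. Write $P=P_0\oplus P_1$ accordingly. Then $P_0$ is a Hopf subalgebra containing $K$.

The algebra $P_0$ is generated by the finitely many elements
$$
t_{ab},\qquad t'_{ab}t'_{cd},\qquad t'_{ab}t_{cd}t'_{eg}.
$$
To see this, note that the identity $S(t')t'=1$ expresses 1 as a linear combination of products of two entries of $t'$. Inserting this expression between adjacent entries of $t$ breaks every word of even degree into words of the indicated forms.

**Lemma 4.3.** *We have $P_0K^+=P_0^+$.*

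*Proof.* Consider the left $P$-module $C=P/PK^+$, and let $e_0$ be the coset of 1. Then $t_{ab}e_0=\delta_{ab}e_0$.

Apply both sides of (4.1) to $e_0$, and then apply a linear function $\lambda\in C^*$ to all entries. The right side becomes $(g\otimes1)f$, where $g=\bigl(\lambda(t'_{ab}e_0)\bigr)$. The left side becomes an operator with image in $\operatorname{Im}f$. By Lemma 1.2(ii), $g$ is a scalar. Since $\lambda$ is arbitrary, there is $e_1\in C$ such that
$$
t'_{ab}e_0=\delta_{ab}e_1 .
$$

The same equation now reads $f(g'\otimes1)=0$, where $g'=\bigl(\lambda(t_{ab}e_1-\delta_{ab}e_1)\bigr)$. By Lemma 1.2(i), $g'=0$. Hence
$$
t_{ab}e_1=\delta_{ab}e_1 .
$$

Finally, applying $S(t')t'=1$ to $e_0$ gives $S(t'_{ab})e_1=\delta_{ab}e_0$. As $S$ permutes the entries of $t'$ up to signs and preserves the counit, we obtain
$$
t'_{ab}e_1=\delta_{ab}e_0 .
$$

These formulas show that $he_0=\varepsilon(h)e_0$ for all $h\in P_0$. Thus $P_0^+\subset PK^+=P_0K^+\oplus P_1K^+$. Taking even components gives $P_0^+\subset P_0K^+$, and the reverse inclusion is clear. $\square$

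**Theorem 4.4.** *Let $k$ be any field, and let $K$ be the Hopf algebra of a form $\beta$ satisfying (1.1). Then $K$ is a Hopf subalgebra of a Hopf algebra $H$ with the following properties:*

(i) *$H$ is finitely generated and residually finite-dimensional. It satisfies $S^4=\mathrm{id}$, and $S^2=\mathrm{id}$ if all $s_i=1$.*

(ii) *$H\otimes_KU=0$ for some nonzero finite-dimensional left $K$-module $U$.*

(iii) *$HK^+=H^+$, and the inclusion $K\to H$ is a nonsurjective epimorphism of rings.*

(iv) *$H$ is neither left nor right flat over $K$.*

*Proof.* Let $H$ be the image of $P_0$ in $P/J$. It contains $K$ by Lemma 4.1, and (i) follows from the properties of $P_0$ and $P/J$ noted above.

As a $K$-bimodule, $H$ is a quotient of the direct summand $P_0$ of $P$. So (ii) follows from Lemma 4.2. In particular $H\ne K$.

Lemma 4.3 gives $HK^+=H^+$, so the coalgebra $C=H/HK^+$ is one-dimensional and ${}^{\mathrm{co}\,C}H=H$. As shown in the proof of [22, Lemma 4.4], the subalgebra ${}^{\mathrm{co}\,C}H$ consists of the elements $h$ such that $h\otimes1=1\otimes h$ in $H\otimes_KH$. Thus this equality holds for every $h$, which proves (iii).

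It remains to prove (iv). We use the following consequence of the Masuoka–Wigner theorem [22, Cor. 5.3(i)]: if a Hopf algebra $H$ with bijective antipode is left flat over a subbialgebra $A$, and $C=H/HA^+$, then ${}^{\mathrm{co}\,C}H$ is the Hopf subalgebra generated by $A$. For $A=K$ this would give $H=K$. So $H$ is not left flat over $K$. The antipode is an antiautomorphism of $H$ mapping $K$ onto itself, so $H$ is not right flat over $K$ either. $\square$

**Remark.** By (iii), Takeuchi's correspondence takes $K$ and $H$ to the same factor coalgebra. Moreover, $M=H/K$ is a nonzero relative Hopf module with $M=MK^+$, so Takeuchi's functor $M\mapsto M/MK^+$ annihilates it. The nonsurjective epimorphisms of Hopf algebras given in [7] arise differently, from antipodes which are not bijective.

## 5. Cosemisimplicity and global dimension

We need two results of Bichon. Let $\mathcal B(E)$ be the Hopf algebra of a nondegenerate complex bilinear form with matrix $E$ of size at least 2. Let $q$ be a root of
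$$
q^2+\operatorname{tr}(E^{\mathsf T}E^{-1})\,q+1=0 .
$$
By [3, Th. 1.1], the comodule categories of $\mathcal B(E)$ and $\mathcal O_q(SL_2)$ are monoidally equivalent. In particular, $\mathcal B(E)$ is cosemisimple when $q=\pm1$. By [4], the trivial $\mathcal B(E)$-module has projective dimension 3 for every $E$. Recall also that the global dimension of a Hopf algebra equals the projective dimension of its trivial module [14].

**Theorem 5.1.** *Let $\operatorname{char}k=0$. There exist a finitely presented Hopf algebra $K$, which is a cosemisimple domain of global dimension $3$, and a Hopf algebra $H$ containing $K$ as a Hopf subalgebra, such that $H$ is neither left nor right flat over $K$. One can take $H$ finitely generated and residually finite-dimensional, with $S^4=\mathrm{id}$ and $HK^+=H^+$.*

*Proof.* Take $m=3$ and $(s_1,s_2,s_3)=(1,1,-1)$. The Hopf algebra $K$ is finitely presented by (2.1), and it is a domain by Corollary 3.3. Theorem 4.4 provides $H$.

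Here $\operatorname{tr}(E^{\mathsf T}E^{-1})=\beta(\gamma)=2$, so $q=-1$. By Bichon's results, $K$ is cosemisimple of global dimension 3 when $k=\mathbb C$.

The Hopf algebra $K$ is defined over $\mathbb Q$. Cosemisimplicity of a Hopf algebra amounts to the existence of an integral taking the value 1 at the identity, so it is unaffected by extension of the ground field. The projective dimension of the trivial module is unaffected as well. Hence both properties hold over $\mathbb Q$, and then over every field of characteristic 0. $\square$

Thus $K$ satisfies every hypothesis of [23, Th. 0.2] except that of being noetherian.

**Corollary 5.2.** *Over $\mathbb C$ there are two cosemisimple Hopf algebras with monoidally equivalent categories of comodules, of which one is universally flat and the other is not.*

*Proof.* The Hopf algebra $K$ of Theorem 5.1 is not universally flat, and its comodule category is monoidally equivalent to that of $\mathcal O_{-1}(SL_2)$. The latter is a noetherian domain [6] of global dimension 3 [4]. It is therefore universally flat by [23, Th. 0.2]. $\square$
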